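# A short proof of global existence for the confined quantum Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faupin, Lacroix-Violet and Lequeurre showed that the isothermal quantum Navier–Stokes system with a harmonic potential has global weak solutions on $\mathbb R^d$, with or without drag. We give a short, self-contained proof of their theorem for all dimensions, coefficients and data that it covers. We apply Galerkin's method to the original equations in a shifted trial space, and prove a chain rule for the limit by Jensen's inequality. The proof also gives the sharp energy inequality, with equality when cubic drag is present.

## 1. Introduction

### The theorem

Fix $d\ge1$, constants $\nu,\kappa,a,\lambda>0$, and drag coefficients $r_0,r_1,r_4\ge0$. Any term with a zero coefficient is omitted. Define $\sigma>0$ by $a\sigma^{-2}+\kappa^2\sigma^{-4}=\lambda$, and put
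$$G=(2\pi\sigma^2)^{-d/2}e^{-|x|^2/2\sigma^2},\qquad V=\frac\lambda2|x|^2+\frac{r_4}{4\sigma^4}|x|^4 .$$
Note that $|\nabla V|^{4/3}+|\Delta V|\le C(1+V)$.

We write $Q_T=(0,T)\times\mathbb R^d$ and $(\nabla u)_{ik}=\partial_ku_i$. The symmetric and antisymmetric parts of $\nabla u$ are $Du$ and $Au$. With the notation
$$\mathcal Lz=\partial_t(\rho z)+\operatorname{div}(\rho\, z\otimes u),$$
the system is
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \mathcal Lu=\operatorname{div}(\rho S)+f, \tag{1}$$
where
$$v=\nabla\ln\rho,\qquad S=2\nu Du+\kappa^2\nabla v,\qquad f=-\rho\,(av+\nabla V+r_1|u|^2u)-r_0Gu .$$
The term $\kappa^2\operatorname{div}(\rho\nabla v)=2\kappa^2\rho\nabla(\Delta\sqrt\rho/\sqrt\rho)$ is the Bohm force. The energy and its dissipation are
$$E=\int\rho\Big(\frac{|u|^2}2+\frac{\kappa^2|v|^2}2+a\ln\rho+V\Big),\qquad \mathcal D=\int\big(2\nu\rho|Du|^2+r_1\rho|u|^4+r_0G|u|^2\big).$$
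We also set $q=\rho/G$ and $\ell(\rho)=\int G(q-\ln q)\in[1,\infty]$.

The following definition gives these expressions a meaning in the presence of vacuum.

**Definition.** A *flow* is a distributional solution $(\rho,u)$ of the continuity equation on $(0,\infty)\times\mathbb R^d$ with the following properties.

* For a.e. $t$, $\rho(t)$ is a probability density.
* There are measurable fields, denoted $v,\nabla u,\nabla v$, such that in distributions
$$\nabla\rho=\rho v,\qquad \nabla(\rho z)=\rho\,(\nabla z+z\otimes v)\quad\text{for }z=u,v. \tag{2}$$
These fields and $u$ are zero on $\{\rho=0\}$.
* For every $T$, the following quantity is finite:
$$\mathcal B_T=\operatorname*{ess\,sup}_{t<T}\Big[\int\rho(|u|^2+|v|^2+V)+r_0\ell(\rho)\Big]+\iint_{Q_T}\Big[\rho\big(|\nabla u|^2+|\nabla v|^2+|v|^4+r_1|u|^4\big)+r_0G|u|^2\Big].$$

A scalar equation $\mathcal Lz=\operatorname{div}F+h$ holds *with initial value* $m^0$ if, for every $\phi\in C_c^\infty([0,\infty)\times\mathbb R^d)$,
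$$\int m^0\phi(0)+\iint\big[\rho z(\partial_t\phi+u\cdot\nabla\phi)-F\cdot\nabla\phi+h\phi\big]=0 .$$

**Theorem 1.** *Let $\rho^0$ be a probability density with $\sqrt{\rho^0}\in H^1$, write $\nabla\rho^0=\rho^0v^0$, and assume*
$$\mathcal B_0:=\int\rho^0(|u^0|^2+|v^0|^2+V)+r_0\ell(\rho^0)<\infty .$$
*Then there is a flow solving (1) with initial values $\rho^0$ and $\rho^0u^0$. It satisfies $\mathcal B_T\le C_T(1+\mathcal B_0)$ for every $T$, and*
$$E(t)+\int_0^t\mathcal D\le E(0)\quad\text{for a.e. }t, \tag{3}$$
*with equality if $r_1>0$. The constant $C_T$ depends only on $T$, $d$ and the coefficients, and is uniform for $r_1\in[0,1]$.*

This contains the main theorem of Faupin, Lacroix-Violet and Lequeurre [6, Theorem 1.6]. Their statement uses the unknown $q$, and Section 6 derives it item by item.

### Previous proofs

Vasseur and Yu [13] constructed weak solutions with drag on the torus, using artificial mass diffusion, hyperviscosity, a cold pressure and a high-order capillarity. Lacroix-Violet and Vasseur [10] removed the drag through a theory of renormalized solutions. That theory uses two drag terms, density cut-offs and DiPerna–Lions commutator estimates. Carles, Carrapatoso and Hillairet [5] extended this approach to isothermal fluids on $\mathbb R^d$, $d\le3$, without a potential. The recent work of Jüngel and Philipp [9] has the same structure. The global strong solutions of Gu, Huang and Lei [7] require $d\in\{2,3\}$ and regular data with positive density.

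To my knowledge, [6] is the only proof of the present theorem, and its scheme is already lighter than those of [5, 9, 13]. It uses:

* three artificial drag terms, artificial mass diffusion and a Hermite–Galerkin approximation;
* separate derivations of the energy and the Bresch–Desjardins (BD) entropy [2];
* Korn, Poincaré and logarithmic Sobolev inequalities and compact embeddings for the Gaussian measure;
* renormalized solutions, for which several steps are referred to [10].

### What is new

The contribution is a simpler proof, which rests on two points.

1. **Galerkin's method works on (1) itself.** We require $w=u+\theta\nabla\ln\rho$, rather than $u$, to lie in a finite-dimensional space. The exact continuity equation is then a linear parabolic equation, and the admissible test function $w$ bounds all of $\mathcal B_T$ in one computation. The only modification is to add $N^{-1}I$ to the $N\times N$ mass matrix.
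2. **The chain rule needs only Jensen's inequality.** Density-weighted mollification proves it across the vacuum in every dimension. It needs no commutator estimate, density cut-off or linear drag.

If $r_1>0$, the Galerkin limit is already the solution. If $r_1=0$, we take one further limit, using the same compactness lemma. Thus, from the list above, we keep only a Galerkin approximation, the cubic drag and a truncation of the velocity. The conclusion is also slightly stronger: [6] states (3) with an unspecified constant on the right.

**Credit.** Galerkin approximation of an effective velocity appears in Jüngel [8]. Interpolation between the energy and the BD entropy is the "$\kappa$-entropy" of Bresch, Desjardins and Zatorska [3]; see also [4]. Those papers combine these ideas with further regularizations. Inequality (12) is known [8, 13]. Density-weighted (Favre) averages are used for energy identities away from vacuum in [11, 14], and together with Jensen's inequality in [1, §8.1]. Pointwise convergence of the velocity off the vacuum is used as in [12], and the final truncation is the idea of [10].

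No result from these papers is assumed. Beyond integration theory and Sobolev calculus, we use Rellich's theorem, the embedding $H^1\subset L^{2+2/d}$, the contraction principle, Gronwall's lemma, and the classical parabolic comparison principle.

## 2. Flows

### Calculus

Let $(\rho,u)$ be a flow. By (2) and Hölder's inequality,
$$\rho,\ \rho u,\ \rho v\in L^1(0,T;W^{1,1}),\qquad \rho S,\ f\in L^1(Q_T), \tag{4}$$
with norms bounded in terms of $T$ and $\mathcal B_T$. The continuity equation then gives $\rho\in W^{1,1}(Q_T)$. Hence $\rho\in C([0,\infty);L^1)$, and the mass is $1$ at every time.

The matrix $\nabla v$ is symmetric, because $\nabla(\rho v)=\nabla^2\rho$. Taking the gradient of the continuity equation and using (2) gives
$$\mathcal Lv=-\operatorname{div}(\rho\nabla u^{\top}),\quad\text{with initial value }\nabla\rho(0). \tag{5}$$

Let $h\in C^1([0,\infty))$, with $h(s)$ and $(1+s)h'(s)$ bounded. For $z\in\{1,u,v\}$, the Sobolev chain and product rules give
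$$\nabla\big(h(\rho)\rho z\big)=\rho h\nabla z+\rho(h+\rho h')\,z\otimes v,\qquad \mathcal L\,h(\rho)=-\rho^2h'(\rho)\operatorname{div}u, \tag{6}$$
where $\operatorname{div}u=\operatorname{tr}\nabla u$. The product rule applies because all the resulting terms are integrable.

Take $h(s)=(s+\delta)^{\alpha-1}$ with $\alpha\in\{\frac12,\frac14\}$, and let $\delta\to0$. Since $\rho h$ and $\rho^2|h'|$ are at most $\rho^\alpha$, dominated convergence yields
$$\nabla\rho^\alpha=\alpha\rho^\alpha v,\qquad \nabla^2\sqrt\rho=\sqrt\rho\,\big(\tfrac12\nabla v+\tfrac14v\otimes v\big),\qquad \partial_t\sqrt\rho+\operatorname{div}(\sqrt\rho\,u)=\tfrac12\sqrt\rho\operatorname{div}u. \tag{7}$$
In particular $\sqrt\rho\in L^\infty(0,T;H^1)$. Since $\rho|\ln\rho|\le C\rho^{1+1/d}+\rho|x|^2+e^{-|x|^2}$, we also have $\rho\ln\rho\in L^\infty(0,T;L^1)$.

### Compactness

Fix a sequence $(e_j)$ in $C_c^\infty(\mathbb R^d)$ that is dense in that space for the $C^1$ norm.

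**Lemma 2.** *Let $(\rho_n,u_n)$ be flows. Suppose that, for each $T$ and $j$, the quantities $\mathcal B_T$ are bounded and the functions $t\mapsto\int\rho_nu_ne_j$ are relatively compact in $L^1(0,T)$. Then there is a flow $(\rho,u)$ such that, along a subsequence and for every $T$:*

*(a) $\rho_nF(u_n,v_n)\to\rho F(u,v)$ in $L^1(Q_T)$, whenever $F$ is continuous and $F(y,y')=o(|y|^2+r_1|y|^4+|y'|^4)$ at infinity.*

*(b) If $F$ is bounded and continuous, then $\rho_nF(u_n)\nabla z_n\rightharpoonup\rho F(u)\nabla z$ for $z=u,v$, and $r_0GF(u_n)u_n\to r_0GF(u)u$, both in $L^1(Q_T)$.*

*(c) The quantities $\mathcal B_T$, $\int_0^T\mathcal D$ and, for a.e. $t$, $E(t)$ are at most the lower limits of their values along the subsequence.*

*Proof.* For every ball $\Omega$ and $\varepsilon>0$ there is $J$ such that
$$\|h\|_{L^1(\Omega)}\le\varepsilon\|h\|_{W^{1,1}(\mathbb R^d)}+J\sum_{j\le J}\Big|\int he_j\Big|\qquad\text{for all }h\in W^{1,1}. \tag{8}$$
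Otherwise, normalizing counterexamples in $L^1(\Omega)$ and applying Rellich's theorem would give a nonzero integrable function orthogonal to every $e_j$.

By the continuity equation, $\int\rho_ne_j$ and $\int\rho_nv_ne_j=-\int\rho_n\nabla e_j$ are bounded and uniformly Lipschitz in time. Choose a subsequence along which these moments, and those of $\rho_nu_n$, converge in every $L^1(0,T)$. Apply (8) to differences, integrate in time and use (4). This shows that $\rho_n$, $\rho_nu_n$ and $\rho_nv_n$ converge in every $L^1((0,T)\times\Omega)$, and a.e. after a further extraction.

The bound on $\int\rho_nV$ gives $\rho_n\to\rho$ in $L^1(Q_T)$. On $\{\rho>0\}$ the fields $u_n,v_n$ converge a.e. Call their limits $u,v$, and extend them by zero.

For bounded $F$, (a) follows from dominated convergence and the identity
$$\rho_nF(u_n,v_n)-\rho F(u,v)=(\rho_n-\rho)F(u_n,v_n)+\rho\,\big(F(u_n,v_n)-F(u,v)\big).$$
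A general $F$ differs from a bounded continuous function by at most $\varepsilon(|y|^2+r_1|y|^4+|y'|^4)$. The resulting error is $O(\varepsilon)$ uniformly in $n$, and also in the limit by Fatou's lemma. This proves (a).

The same splitting gives $\sqrt{\rho_n}F(u_n)\to\sqrt\rho F(u)$ in $L^2(Q_T)$ for bounded continuous $F$. Extract weak $L^2$ limits $Z$ of $\sqrt{\rho_n}\nabla z_n$, and define $\nabla z=Z/\sqrt\rho$ on $\{\rho>0\}$. The first part of (b) follows.

If $r_0>0$, Fatou's lemma gives $\ell(\rho(t))<\infty$ for a.e. $t$, so $\rho>0$ a.e. Then $u_n\to u$ a.e., and $u_n$ is bounded in $L^2$ of the finite measure $G\,dx\,dt$ on $Q_T$. This gives the second part of (b).

Statement (c) follows from weak lower semicontinuity for the gradient terms and from Fatou's lemma for the others. For $E$ we use $a\rho\ln\rho+\rho V\ge-ae^{-V/a}$. Finally, since $|y||y'|=o(|y|^2+|y'|^4)$, statements (a) and (b) let us pass to the limit in (2) and in the continuity equation. Thus $(\rho,u)$ is a flow. ∎

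## 3. The Galerkin scheme

Put $C_d=(2+\sqrt d)^2$. Let $\theta>0$ be the largest number such that
$$\theta\le\nu,\qquad \max(1,r_1)\,C_d\,\theta^3\le2\kappa^2. \tag{9}$$
Let $\eta$ be the probability density proportional to $e^{-\sqrt{1+|x|^2}}$, and let $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$. Note that $|\partial^\alpha\eta|\le C_\alpha\eta$ for every multi-index $\alpha$.

### Initial density

For $N\ge2$ set
$$\rho_N^0=(1-N^{-1})\,\rho^0*\eta_\varepsilon+N^{-1}\eta,\qquad 0<\varepsilon=\varepsilon_N\le N^{-1}.$$
Then $\rho_N^0\to\rho^0$ in $L^1$. Each $\rho_N^0$ is smooth, positive and bounded, and satisfies $|\partial^\alpha\rho_N^0|\le C_{\alpha,N}\rho_N^0$.

If $r_0>0$, choose $\varepsilon_N$ so that $\ell(\rho_N^0)\le\ell(\rho^0)+1$. To see that this is possible, fix $N$. Since $\ln\rho_N^0\ge\ln(\eta/N)$, Fatou's lemma gives $\liminf\int G\ln\rho_N^0\ge\int G\ln(\rho^0/2)$ along a sequence $\varepsilon\to0$.

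The functional $\int|\nabla\rho|^2/\rho$ is convex and translation invariant, and $V(x+y)\le8V(x)+8V(y)$. Therefore
$$\int\Big(\frac{|\nabla\rho_N^0|^2}{\rho_N^0}+\rho_N^0V\Big)+r_0\ell(\rho_N^0)\le C(1+\mathcal B_0). \tag{10}$$

### The scheme

We seek $\rho>0$ and $c_1(t),\dots,c_N(t)\in\mathbb R^d$. Write
$$w=\sum_{j\le N}c_je_j,\qquad v=\nabla\ln\rho,\qquad u=w-\theta v,\qquad p_j=\int\rho ue_j+\frac{c_j}N .$$
The equations, for $j\le N$, are
$$\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho w)=\theta\Delta\rho, &&\rho(0)=\rho_N^0,\\
&\dot p_j=\int\rho\,(u\otimes u-S)\nabla e_j+\int fe_j,\qquad &&p_j(0)=\int\sqrt{\rho_N^0\rho^0}\;u^0e_j .
\end{aligned}\tag{11}$$
The first line is exactly $\partial_t\rho+\operatorname{div}(\rho u)=0$.

**Proposition 3.** *System (11) has a global solution. It is a flow, and*
$$\mathcal B_T+\sup_{t\le T}\frac{|c(t)|^2}N\le C_T(1+\mathcal B_0),$$
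*where $C_T$ is independent of $N$ and uniform for $r_1\in[0,1]$.*

*Proof.* **Step 1: existence while $c$ is bounded.** Constants in this step may depend on $N$. Let $Y_k$ be the space of $h\in C^k$ such that $\partial^\alpha h/\rho_N^0$ is bounded and uniformly continuous for $|\alpha|\le k$, with the corresponding supremum norm. We have $\rho_N^0(x-y)\le e^{C|y|}\rho_N^0(x)$. The heat kernel formula therefore shows that $e^{\theta t\Delta}$ is strongly continuous on $Y_k$, and maps $Y_2$ to $Y_3$ with norm at most $C_Tt^{-1/2}$ for $t\le T$.

The coefficients $c$ are determined by $(\rho,p)$ through
$$\sum_k\Big(\int\rho e_je_k+\frac{\delta_{jk}}N\Big)c_k=p_j+\theta\int e_j\nabla\rho ,$$
and the matrix on the left is at least $N^{-1}I$. Let $K$ be the union of the supports of $e_1,\dots,e_N$. The map $(\rho,p)\mapsto(\operatorname{div}(\rho w),\dot p)$ goes from $Y_3\times\mathbb R^{dN}$ to $Y_2\times\mathbb R^{dN}$. It is bounded and Lipschitz on each set where $\|\rho\|_{Y_3}+|p|\le M$ and $\min_K\rho\ge1/M$. Duhamel's formula and the contraction principle give a solution with $\rho\in C_tY_3\cap C^1_tY_1$ and $c\in C^1$. It continues as long as it stays in such a set.

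Suppose $c$ is bounded on a finite interval $[0,T)$. Then $\rho$ solves a linear parabolic equation whose coefficients are bounded together with their spatial derivatives. Duhamel's formula and Gronwall's lemma bound $\|\rho\|_{Y_3}$, and hence $p$. For large $C$ the function $e^{-Ct}\rho_N^0$ is a subsolution, so $\rho\ge e^{-Ct}\rho_N^0$. The solution therefore continues past $T$.

On compact time intervals, $\rho$ is thus comparable to $\rho_N^0$. The fields $u,v$ are bounded together with two space derivatives and one time derivative. This justifies the integrations by parts below.

**Step 2: the estimate.** Since $\rho v=\nabla\rho$,
$$\int\rho|v|^4=-\int\rho\operatorname{div}(|v|^2v)\le(2+\sqrt d)\int\rho|v|^2|\nabla v| .$$
By Cauchy–Schwarz,
$$\int\rho|v|^4\le C_d\int\rho|\nabla v|^2. \tag{12}$$

Take the scalar product of the equation for $p_j$ with $c_j$, and sum over $j$. Using $\mathcal Lw=\mathcal Lu+\theta\mathcal Lv$ and (5), we get
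$$\frac d{dt}\Big(\frac{|c|^2}{2N}+\int\rho\frac{|w|^2}2\Big)=-\int\rho\,(S-\theta\nabla u^\top):\nabla w+\int f\cdot w .$$
Equation (5) and the continuity equation also give
$$\frac d{dt}\int\rho\frac{|v|^2}2=\int\rho\,Du:\nabla v,\qquad \frac d{dt}\int\rho V=\int\rho u\cdot\nabla V,\qquad \frac d{dt}\ell(\rho)=\int Gu\cdot\Big(v+\frac x{\sigma^2}\Big).$$

Put $\beta=\kappa^2+\theta(2\nu-\theta)$. We have $S-\theta\nabla u^\top=(2\nu-\theta)Du+\theta Au+\kappa^2\nabla v$ and $\nabla w=Du+Au+\theta\nabla v$. Since $\nabla v$ is symmetric and $\theta\le\nu$,
$$\begin{aligned}(S-\theta\nabla u^\top):\nabla w-\beta\,Du:\nabla v&=(2\nu-\theta)|Du|^2+\theta|Au|^2+\theta\kappa^2|\nabla v|^2\\&\ge\theta|\nabla u|^2+\theta\kappa^2|\nabla v|^2 .\end{aligned}$$
Consequently the functional
$$H=\frac{|c|^2}{2N}+\int\rho\Big(\frac{|w|^2}2+\beta\frac{|v|^2}2+V\Big)+\theta r_0\ell(\rho)$$
satisfies
$$\begin{aligned}
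H'&+\int\rho\big(\theta|\nabla u|^2+\theta\kappa^2|\nabla v|^2+r_1|u|^4\big)+r_0\int G|u|^2\\
&\le\int\rho\,(\theta\Delta V-a\,v\cdot w)+\frac{\theta r_0}{\sigma^2}\int Gu\cdot x-\theta r_1\int\rho|u|^2u\cdot v .
\end{aligned}$$

The first term on the right is at most $C(1+H)$. The second is at most $\frac{r_0}2\int G|u|^2+C$. By Young's inequality, (12) and (9), the third is at most
$$\frac{3r_1}4\int\rho|u|^4+\frac{r_1\theta^4}4\int\rho|v|^4\le\frac{3r_1}4\int\rho|u|^4+\frac{\theta\kappa^2}2\int\rho|\nabla v|^2 .$$
Hence
$$H'+\int\rho\Big(\theta|\nabla u|^2+\frac{\theta\kappa^2}2|\nabla v|^2+\frac{r_1}4|u|^4\Big)+\frac{r_0}2\int G|u|^2\le C(1+H). \tag{13}$$

At $t=0$, pairing the initial condition for $p$ with $c$ gives
$$\int\rho_N^0|w|^2+\frac{|c|^2}N=\int\sqrt{\rho_N^0}\,w\cdot\Big(\sqrt{\rho^0}\,u^0+2\theta\nabla\sqrt{\rho_N^0}\Big).$$
By Cauchy–Schwarz and (10), $H(0)\le C(1+\mathcal B_0)$. Gronwall's lemma applied to (13), together with (12) and $u=w-\theta v$, proves the stated bound. The constants depend on $r_1$ only through $\theta$, which is the same for all $r_1\le1$. In particular $c$ is bounded on finite intervals, so the solution is global. ∎

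## 4. The chain rule

Write $h\in L^p(\rho)$ if $\iint_{Q_T}\rho|h|^p<\infty$ for every $T$.

**Lemma 4.** *Let $(\rho,u)$ be a flow with $u\in L^4(\rho)$ and $\rho(0)=\rho^0$. Let $z$ be a component of $u$ or $v$. Suppose*
$$\mathcal Lz=\operatorname{div}(\rho b)+\rho g$$
*with initial value $\rho^0z^0\in L^1$, where $b\in L^2(\rho)$ and $g\in L^1(\rho)$. If $\Theta\in C^2(\mathbb R)$ has bounded first and second derivatives, then*
$$\mathcal L\,\Theta(z)=\operatorname{div}\big(\rho\,\Theta'(z)b\big)-\rho\,\Theta''(z)\nabla z\cdot b+\rho\,\Theta'(z)g,$$
*with initial value $\rho^0\Theta(z^0)$.*

*Proof.* Using convolution in $x$ only, set
$$R=\rho*\eta_\varepsilon,\qquad \tilde h=\frac{(\rho h)*\eta_\varepsilon}R .$$
The function $R$ is continuous and strictly positive, and $\tilde h(t,x)$ is an average of $h(t,\cdot)$ with respect to a probability measure.

Let $h_i\in L^{p_i}(\rho)$ with $1\le p_i<\infty$, and let $F$ be continuous with $|F(y)|\le C(1+\sum_i|y_i|^{p_i})$. We claim that
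$$R\,F(\tilde h_1,\dots,\tilde h_k)\to\rho\,F(h_1,\dots,h_k)\quad\text{in }L^1(Q_T)\text{ as }\varepsilon\to0. \tag{14}$$
Indeed, Jensen's inequality gives
$$R\,|F(\tilde h_1,\dots,\tilde h_k)|\le C\Big(\rho+\sum_i\rho|h_i|^{p_i}\Big)*\eta_\varepsilon .$$
The right side converges in $L^1(Q_T)$. Every sequence $\varepsilon\to0$ has a subsequence along which all the convolutions involved converge a.e. On $\{\rho>0\}$ we then have $\tilde h_i\to h_i$ a.e. On $\{\rho=0\}$ the right side tends to zero a.e. So (14) holds pointwise a.e., and dominated convergence with $L^1$-convergent majorants proves the claim.

Now convolve the continuity equation, the equation for $z$, and (2) with $\eta_\varepsilon$. This is allowed because all densities, fluxes and sources lie in $L^1(Q_T)$. The functions $R$ and $\tilde z$ are smooth in $x$ and absolutely continuous in $t$, and
$$\partial_tR+\operatorname{div}(R\tilde u)=0,\qquad R(\partial_t\tilde z+\tilde u\cdot\nabla\tilde z)=\operatorname{div}(Rb_\varepsilon)+R\tilde g,$$
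with
$$b_\varepsilon=\tilde b-(\widetilde{zu}-\tilde z\tilde u),\qquad \nabla\tilde z=\widetilde{\nabla z}+(\widetilde{zv}-\tilde z\tilde v). \tag{15}$$
The ordinary chain rule gives
$$\partial_t\big(R\Theta(\tilde z)\big)+\operatorname{div}\big(R\Theta(\tilde z)\tilde u\big)=\operatorname{div}\big(R\Theta'(\tilde z)b_\varepsilon\big)-R\Theta''(\tilde z)\nabla\tilde z\cdot b_\varepsilon+R\Theta'(\tilde z)\tilde g .$$
After substituting (15), each of the five expressions has the form (14), with
$$z,u,v\in L^4(\rho),\qquad \nabla z,\ b,\ zu,\ zv\in L^2(\rho),\qquad g\in L^1(\rho).$$
In the limit the two brackets in (15) vanish, and we obtain the stated equation. The initial values converge in $L^1$ by the proof of (14) at the single time $t=0$. ∎

## 5. Proof of Theorem 1

We use the truncations $\tau_M(s)=M\tanh(s/M)$, $M\in\mathbb N$. They satisfy
$$|\tau_M(s)|\le\min(|s|,M),\qquad 0\le\tau_M'\le1,\qquad|\tau_M''|\le1/M,$$
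and $\tau_M(s)\to s$, $\tau_M'(s)\to1$ as $M\to\infty$.

### Existence when $r_1>0$

Let $(\rho_N,u_N)$ be given by Proposition 3. For fixed $j$, (11) and (4) show that $p_j$ is bounded in $W^{1,1}(0,T)$. Also $c_j/N=O(N^{-1/2})$ uniformly on $[0,T]$. Hence $\int\rho_Nu_Ne_j=p_j-c_j/N$ is relatively compact in $L^1(0,T)$.

Lemma 2 gives a limit flow with $\mathcal B_T\le C_T(1+\mathcal B_0)$. Since $r_1>0$, part (a) applies to both $u\otimes u$ and $|u|^2u$. Thus every term of (11) converges, including the initial values.

The limit solves the continuity equation with initial value $\rho^0$. It satisfies the momentum equation, with initial value $\rho^0u^0$, for all test functions $\psi(t)e_j(x)$. By linearity and density it does so for all test functions.

### Energy equality when $r_1>0$

Here $u\in L^4(\rho)$. The force $f$ is integrable and vanishes on $\{\rho=0\}$, so it has the form $\rho g$ with $g\in L^1(\rho)$.

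Apply Lemma 4, with $\Theta(s)=\int_0^s\tau_M$, to each component of the momentum equation and of (5). Integrate over $\mathbb R^d$, sum over the components and let $M\to\infty$. Dominated convergence applies because $|f||u|\in L^1(Q_T)$; for the potential term, use $|u||\nabla V|\le|u|^4+C(1+V)$. For a.e. $t$ we obtain
$$\Big[\int\rho\frac{|u|^2}2\Big]_0^t=\iint_{Q_t}(f\cdot u-\rho S:\nabla u),\qquad \Big[\int\rho\frac{|v|^2}2\Big]_0^t=\iint_{Q_t}\rho\,Du:\nabla v .$$

Next, test the continuity equation with $\tau_M(V)$ and let $M\to\infty$. This gives
$$\Big[\int\rho V\Big]_0^t=\iint_{Q_t}\rho u\cdot\nabla V .$$

Finally, integrate the second identity in (6) with $h(s)=\ln\frac{s+\delta}{1+\delta s}$, $0<\delta<1$. Here $|h(s)|\le|\ln s|$ and $0\le sh'(s)\le1$. Letting $\delta\to0$ and using $\int\operatorname{div}(\rho u)=0$ gives
$$\Big[\int\rho\ln\rho\Big]_0^t=-\iint_{Q_t}\rho\operatorname{div}u=\iint_{Q_t}\rho u\cdot v .$$

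Adding these four identities with weights $1,\kappa^2,1,a$ gives equality in (3).

### The case $r_1=0$

Let $(\rho_n,u_n)$ be the solutions just constructed, with cubic drag coefficient $1/n$ and the given initial data. Their bounds are uniform in $n$. The cubic drag tends to zero in $L^1(Q_T)$, since
$$\frac1n\iint_{Q_T}\rho_n|u_n|^3\le\Big(\frac Tn\Big)^{1/4}\Big(\frac1n\iint_{Q_T}\rho_n|u_n|^4\Big)^{3/4}\to0 .$$
The momentum equation bounds $\int\rho_nu_ne_j$ in $W^{1,1}(0,T)$. Lemma 2, with $r_1=0$, gives a limit flow with initial density $\rho^0$. By part (c) it satisfies (3) and the bound on $\mathcal B_T$.

It remains to prove the momentum equation. Fix a component $i$ and a test function $\phi$, and let $S_i$ be the $i$-th row of $S$. Define
$$I_M(\rho,u)=\int\rho^0\tau_M(u_i^0)\phi(0)+\iint\Big[\rho\,\tau_M(u_i)(\partial_t\phi+u\cdot\nabla\phi)+\tau_M'(u_i)(f_i\phi-\rho S_i\cdot\nabla\phi)\Big].$$
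Define $I_M(\rho_n,u_n)$ in the same way, using the stress $S_n$ and force $f_n$ of the $n$-th solution. Lemma 4 with $\Theta=\tau_M$ gives
$$|I_M(\rho_n,u_n)|\le\frac1M\iint\rho_n|S_n||\nabla u_n||\phi|\le\frac CM,$$
with $C$ independent of $n$ and $M$.

For fixed $M$, the function $\tau_M(u_i)u$ grows only linearly. By Lemma 2(a) and (b) we may let $n\to\infty$, obtaining $|I_M(\rho,u)|\le C/M$. Now let $M\to\infty$. Since $\rho|u|^2$, $\rho S$ and $f$ are integrable, dominated convergence gives the momentum equation with its initial value. This proves Theorem 1. ∎

## 6. The statement in Gaussian variables

It remains to change variables. Put
$$d\mu=G\,dx,\qquad \operatorname{div}_mF=G^{-1}\operatorname{div}(GF),\qquad \bar v=v+\sigma^{-2}x,\qquad\nabla\bar v=\nabla v+\sigma^{-2}I .$$
Thus $\bar v$ represents $\nabla\ln q$. The functionals of [6] are $\mathcal D$ and
$$\begin{aligned}
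\mathcal E(q,u)&=\int q\Big(\frac{|u|^2}2+\frac{\kappa^2|\bar v|^2}2+a\ln q+\frac{r_4|x|^4}{4\sigma^4}\Big)d\mu,\\
\mathcal E_{\rm BD}(q,u)&=\mathcal E(q,u+2\nu\bar v)+2\nu r_0\ell(\rho),\\
\mathcal D_{\rm BD}(q,u)&=2\nu\int q\Big(|Au|^2+\lambda\sigma^2|\bar v|^2+\kappa^2|\nabla\bar v|^2+\frac{r_4|x|^4}{\sigma^6}\Big)d\mu+\int\big(r_0|u|^2+r_1q|u|^4\big)d\mu .
\end{aligned}$$

**Corollary 5** ([6, Theorem 1.6]). *Let $q^0\ge0$ satisfy $\int q^0d\mu=1$, and suppose $\mathcal E(q^0,u^0)$ and $\mathcal E_{\rm BD}(q^0,u^0)$ are finite. Then there are $q\ge0$, a velocity $u$ vanishing on $\{q=0\}$, and tensors $\mathbf T,\mathbf S_K$ with the following properties.*

1. *Locally in time, and with respect to $\mu$ in space:*
   * *$\sqrt q,\ \nabla\sqrt q,\ \sqrt q\,u\in L^\infty L^2$ and $(r_4q)^{1/4}x\in L^\infty L^4$;*
   * *$q\ln q,\ r_0(q-\ln q)\in L^\infty L^1$;*
   * *$\mathbf T,\ \mathbf S_K,\ \sqrt{r_0}\,u,\ \sqrt{r_4}\,\nabla^2\sqrt q\in L^2L^2$;*
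   * *$(r_1q)^{1/4}u,\ r_4^{1/4}\nabla q^{1/4}\in L^4L^4$.*

   *Moreover, $\rho=qG$ satisfies $\nabla^2\sqrt\rho\in L^2(Q_T)$ and $\nabla\rho^{1/4}\in L^4(Q_T)$ for every $T$.*

2. *In distributions,*
$$\begin{aligned}
\partial_t\sqrt q+\operatorname{div}_m(\sqrt q\,u)&=\tfrac12\operatorname{tr}\mathbf T-\tfrac1{2\sigma^2}\sqrt q\,u\cdot x,\\
\partial_t(qu)+\operatorname{div}_m(qu\otimes u)&=\operatorname{div}_m\big(\nu\sqrt q\,(\mathbf T+\mathbf T^\top)+2\kappa^2\sqrt q\,\mathbf S_K\big)-\lambda\sigma^2\nabla q\\
&\qquad-r_0u-r_1q|u|^2u-r_4\sigma^{-4}q|x|^2x,\\
\sqrt q\,\mathbf T&=\nabla(qu)-2\sqrt q\,u\otimes\nabla\sqrt q,\\
\sqrt q\,\mathbf S_K&=\sqrt q\,\nabla^2\sqrt q-\nabla\sqrt q\otimes\nabla\sqrt q\\
&=G^{-1}\Big(\sqrt\rho\,\nabla^2\sqrt\rho-\nabla\sqrt\rho\otimes\nabla\sqrt\rho+\frac\rho{2\sigma^2}I\Big).
\end{aligned}$$

3. *As $t\to0$, $\sqrt q\to\sqrt{q^0}$ and $qu\to q^0u^0$ in distributions.*

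4. *For all $t$, $\int q(t)\,d\mu=1$. For a.e. $t$,*
$$\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0),\qquad \mathcal E_{\rm BD}(t)+\int_0^t\mathcal D_{\rm BD}\le C_t\big(1+\mathcal E(0)+\mathcal E_{\rm BD}(0)\big).$$

*Proof.* **The data.** For $s=\sqrt\rho$ we have $2\sqrt G\,\nabla\sqrt q=2\nabla s+\sigma^{-2}xs$. For compactly supported $s\in H^1$, integration by parts gives
$$\int|2\nabla s+\sigma^{-2}xs|^2=\int\big(4|\nabla s|^2+\sigma^{-4}|x|^2s^2\big)-2d\sigma^{-2}\int s^2 .$$
Apply this to $\chi(x/k)s$, with $\chi$ a smooth cut-off, and let $k\to\infty$. It follows that, if $s\in L^2$ and the left side is finite, then $\nabla s,xs\in L^2$ and the identity holds.

Since $\int q\ln q\,d\mu\ge0$ by Jensen's inequality, we conclude that $\mathcal B_0\le C(1+\mathcal E(0)+\mathcal E_{\rm BD}(0))$. The identity and the definition of $\sigma$ also give
$$\mathcal E=E-d\kappa^2\sigma^{-2}+\tfrac{ad}2\ln(2\pi\sigma^2). \tag{16}$$
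Take the flow of Theorem 1, and set $\mathbf T=\sqrt q\,\nabla u$ and $\mathbf S_K=\frac12\sqrt q\,\nabla\bar v$.

**Items 1 and 2.** Multiplication by powers of the smooth function $G$ shows that (2) and the first two formulas in (7) remain true with $(q,\bar v)$ in place of $(\rho,v)$. This gives the identities for $\mathbf T$ and $\mathbf S_K$. Together with $\mathcal B_T<\infty$ and $\rho\ln\rho\in L^\infty(0,T;L^1)$, it also gives item 1. Here $\bar v\in L^4(\rho)$ when $r_4>0$, because $V$ then controls $|x|^4$.

The equation for $\sqrt q$ is the last formula in (7) divided by $\sqrt G$. The momentum equation is that of (1) divided by $G$, because $\lambda\sigma^2=a+\kappa^2\sigma^{-2}$ implies
$$\kappa^2\operatorname{div}(\rho\nabla\bar v)-\lambda\sigma^2G\nabla q=\kappa^2\operatorname{div}(\rho\nabla v)-a\nabla\rho-\lambda\rho x .$$

**Item 3.** Since $\rho\in C([0,\infty);L^1)$, we have $\sqrt\rho\in C([0,\infty);L^2)$. By the momentum equation, $\rho u$ agrees outside a null set of times with a continuous distribution-valued function starting at $\rho^0u^0$. Enlarge this null set so that $\sqrt\rho\,u$ is locally bounded in $L^2$ on its complement. At each exceptional time $t$, redefine $\sqrt\rho\,u$ as $\mathbf 1_{\{\rho(t)>0\}}$ times a weak $L^2$ limit along non-exceptional times tending to $t$. The agreement then holds at every time.

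**Item 4.** Conservation of mass was shown in Section 2. The energy inequality follows from (3) and (16). Finally,
$$\mathcal E_{\rm BD}\le C\mathcal E+2\nu r_0\ell(\rho),\qquad \int_0^T\mathcal D_{\rm BD}\le C(1+T)(1+\mathcal B_T),$$
so the BD estimate follows from the energy inequality and the bound on $\mathcal B_T$. ∎
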